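\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Perturbed periodic Sturm--Liouville operators]{A three-term recurrence for perturbed periodic Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Behrndt, Schmitz, Teschl, and Trunk on perturbations of all three coefficients of a periodic Sturm--Liouville operator. Integrable perturbations preserve the bands and the absolute continuity of the spectrum inside them, and perturbations with a finite first moment create only finitely many eigenvalues in each gap. The proof samples solutions once per period and needs neither oscillation theory nor subordinacy theory. It also shows that a first moment, rather than a second, suffices to exclude eigenvalues at the band edges.
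\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\tau_j=\frac1{r_j}\left(-\frac{\mathrm d}{\mathrm dx}p_j\frac{\mathrm d}{\mathrm dx}+q_j\right),\qquad j=0,1,
\]
be Sturm--Liouville expressions on $\R$ with real coefficients $1/p_j,q_j,r_j\in L^1_{\mathrm{loc}}(\R)$ and $p_j,r_j>0$ a.e. Suppose that the coefficients of $\tau_0$ have period $\omega$. The self-adjoint realization $A_0$ of $\tau_0$ in $L^2(\R;r_0)$ then has band spectrum; see \cite{BES} or \cite[Section 12]{W}. We regard $\tau_1$ as a perturbation of $\tau_0$ and impose the condition
\begin{equation}\label{mom}
\int_\R b(t)\,|t|^k\dd t<\infty,\qquad
b=|r_1-r_0|+\left|\frac1{p_1}-\frac1{p_0}\right|+|q_1-q_0|,
\end{equation}
with $k=0$ or $k=1$. Since $b$ is locally integrable, the second case is contained in the first.

The aim of this note is a simpler proof of the three main theorems of Behrndt, Schmitz, Teschl, and Trunk \cite{BSTT}. The first one concerns the stability of the bands. For Schr\"odinger operators it is due to Stolz \cite{St}, and further results for equal weights are in \cite[Chapter 5]{BES}.

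\begin{theorem}\label{t1}
Let \eqref{mom} hold with $k=0$. Then $\tau_1$ is in the limit point case at $\pm\infty$, its self-adjoint realization $A_1$ in $L^2(\R;r_1)$ is bounded from below, and
\[
\sess(A_1)=\sess(A_0).
\]
In the interior of this set the spectrum of $A_1$ is purely absolutely continuous.
\end{theorem}

The second theorem generalizes a result of Rofe-Beketov \cite{RB} on Schr\"odinger operators, for which Gesztesy and Simon \cite{GS} gave a Birman--Schwinger proof. For equal weights, oscillation theory yields finer criteria, including critical coupling constants; see Schmidt \cite{Sch} and Kr\"uger and Teschl \cite{KT}. The unbounded interval below the first band counts as a gap.

\begin{theorem}\label{t2}
Let \eqref{mom} hold with $k=1$. Then $A_1$ has only finitely many eigenvalues in each gap of its essential spectrum.
\end{theorem}

The third theorem deals with the band edges, which were treated by Firsova \cite{F} in the Schr\"odinger case. In \cite{BSTT} it is proved for $k=2$, and for $k=1$ under additional bounds on $r_1$ and $q_1$. Our argument needs only $k=1$, and this exponent cannot be lowered (Remark~\ref{sharp}).

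\begin{theorem}\label{t3}
Let \eqref{mom} hold with $k=1$. Then no band edge is an eigenvalue of $A_1$, and the spectrum of $A_1$ is purely absolutely continuous on all of $\sess(A_1)$.
\end{theorem}

The only earlier proof we know for general coefficients is the one in \cite{BSTT}. There, solutions with Floquet asymptotics are constructed by Volterra iteration in the gaps, in the bands, and at the edges. The theorems are then derived on half-lines from subordinacy theory, a Green's function estimate, and classical and renormalized oscillation theory \cite{GST}, and finally the half-lines are coupled.

None of these tools is used here. The monodromy matrix $M$ of $\tau_0$ and its trace $D$ satisfy $M+M^{-1}=D\cdot\mathrm{Id}$. Hence the Cauchy data $U_n$ of a perturbed solution at the points $n\omega$ obey
\[
U_{n+1}+U_{n-1}=D\,U_n+\text{small error}.
\]
This recurrence involves the background only through the number $D$, and the Jordan block of $M$ at a band edge never appears. Under the first moment condition it forces decaying solutions to be nearly geometric sequences, uniformly up to the edges. Theorem~\ref{t3} follows at once. So does Theorem~\ref{t2}, because two eigenfunctions with nearby eigenvalues then have a positive scalar product. Besides basic spectral and ODE theory, including Weyl's alternative, we use only the Floquet description of $\sigma(A_0)$ and the differentiation theorem for measures.

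Several of the ideas are borrowed. The identity for $M+M^{-1}$ is familiar from Gordon-type arguments \cite{Go}. In operator form it is the ``magic formula'' with which Damanik, Killip, and Simon \cite{DKS} reduce perturbations of periodic Jacobi matrices to perturbations of a free operator. Orthogonality is used to count the eigenvalues of a decaying potential in Marchenko's book \cite[Section 3.1]{M}, and Lemma~\ref{gap} is a discrete form of the usual estimate for Jost solutions. The proof of absolute continuity adapts an argument of Simon \cite{Si}.

\section{Solutions sampled once per period}\label{s2}

From now on \eqref{mom} holds at least for $k=0$. If $f$ and $p_1f'$ are locally absolutely continuous, we write $F=(f,p_1f')^\top$ and $F_n=F(n\omega)$, and likewise for other letters. The equation $(\tau_1-z)f=g$ is equivalent to
\[
F'=P_1F-\begin{pmatrix}0\\ r_1g\end{pmatrix},\qquad\text{where}\quad
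P_j=\begin{pmatrix}0&1/p_j\\ q_j-zr_j&0\end{pmatrix}.
\]
Let $T(x,z)$ be the solution of $T'=P_0T$ with $T(0,z)=\mathrm{Id}$; it is entire in $z$. Put $M(z)=T(\omega,z)$ and $D(z)=\operatorname{tr}M(z)$. Periodicity gives $T(-\omega,z)=M(z)^{-1}$, and $\det M(z)=1$ gives
\begin{equation}\label{CH}
T(\omega,z)+T(-\omega,z)=D(z)\,\mathrm{Id}.
\end{equation}
We use two facts from Floquet theory; see \cite[Section 12]{W} or \cite{BES}.
\begin{itemize}
\item[(F1)] $\sigma(A_0)=\sess(A_0)=\{\lambda\in\R:|D(\lambda)|\le2\}$. This set is unbounded above and is a locally finite union of nondegenerate closed intervals, the bands, at whose edges $|D|=2$.
\item[(F2)] At an interior point $\lambda$ of $\sigma(A_0)$ either $|D(\lambda)|<2$ or $M(\lambda)=\pm\mathrm{Id}$. In both cases the powers $M(\lambda)^j$, $j\in\Z$, are bounded.
\end{itemize}

The scalar product and norm of $L^2(\R;r_1)$ are denoted by $(\cdot,\cdot)$ and $\|\cdot\|$, and square integrability always refers to the weight $r_1$. For $I_n=[(n-1)\omega,(n+1)\omega]$ put
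\[
(f,g)_n=\int_{I_n}f\bar g\,r_1\dd t,\qquad \|f\|_n^2=(f,f)_n,\qquad \beta_n=\int_{I_n}b\dd t .
\]
These intervals cover $\R$ twice. Thus $\sum_n(f,g)_n=2(f,g)$ and $\sum_n\beta_n<\infty$, and if \eqref{mom} holds with $k=1$, then $\sum_n|n|\beta_n<\infty$.

Fix $\lambda\in\R$. For $\xi\in\C^2$ let $\varphi_\xi(x)$ be the first component of $T(x,\lambda)\xi$. We equip $\C^2$ with the scalar product and norm
\[
\langle\xi,\zeta\rangle=\int_{-\omega}^{\omega}\varphi_\xi\overline{\varphi_\zeta}\,r_0\dd x,\qquad |\xi|^2=\langle\xi,\xi\rangle .
\]
This form is positive definite, since a nontrivial solution cannot vanish on an interval, and it is real on $\R^2$. The letters $C$ and $c$ stand for positive constants that depend only on $\lambda$ and the coefficients.

The first lemma compares the two equations on a single interval $I_n$.

\begin{lemma}\label{local}
Let $z,w\in\C$ lie within distance $1$ of $\lambda$, and let $n\in\Z$.
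\begin{itemize}
\item[(i)] If $(\tau_1-z)f=g\in L^2(\R;r_1)$, then
\begin{align}
\max_{|x|\le\omega}|F(n\omega+x)-T(x,z)F_n|&\le C\bigl(\beta_n|F_n|+\|g\|_n\bigr),\label{one}\\
|F_{n+1}+F_{n-1}-D(z)F_n|&\le C\bigl(\beta_n|F_n|+\|g\|_n\bigr).\label{three}
\end{align}
\item[(ii)] If $\tau_1u=zu$ and $\tau_1v=wv$, then
\begin{equation}\label{gram}
\bigl|(u,v)_n-\langle U_n,V_n\rangle\bigr|\le C\bigl(\beta_n+|z-\lambda|+|w-\lambda|\bigr)|U_n||V_n|.
\end{equation}
\item[(iii)] There are $N_0\in\mathbb N$ and $\eta_0\in(0,1]$, depending only on $\lambda$ and the coefficients, such that in the situation of {\rm(i)}
\begin{equation}\label{lower}
|F_n|\le C\bigl(\|f\|_n+\|g\|_n\bigr)\qquad\text{if } |n|\ge N_0,\ |z-\lambda|\le\eta_0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $R(t)=F(t)-T(t-n\omega,z)F_n$ vanishes at $n\omega$ and solves
\[
R'=P_1R+(P_1-P_0)T(t-n\omega,z)F_n-(0,r_1g)^\top .
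\]
The $L^1(I_n)$-norms of $P_1$ and $r_1$ are bounded uniformly in $n$ and $z$. Those of the last two terms are at most $C\beta_n|F_n|$ and, by Cauchy--Schwarz, $C\|g\|_n$. Gronwall's inequality gives \eqref{one}. Adding the cases $x=\pm\omega$ and using \eqref{CH} gives \eqref{three}.

(ii) For $|x|\le\omega$ we have $T(x,z)-T(x,\lambda)=O(|z-\lambda|)$ uniformly. Hence \eqref{one} yields
\[
|u(n\omega+x)-\varphi_{U_n}(x)|\le C(\beta_n+|z-\lambda|)|U_n|,
\]
and similarly for $v$. Insert both estimates in $(u,v)_n$ and use $\int_{I_n}|r_1-r_0|\dd t\le\beta_n$.

(iii) Let $u$ be the solution of $\tau_1u=zu$ with $U_n=F_n$. Since $\beta_n\to0$, part (ii) gives $|F_n|^2\le2\|u\|_n^2$ for large $|n|$ and small $|z-\lambda|$. Moreover, \eqref{one} applied to $f-u$ gives $\|f-u\|_n\le C\|g\|_n$.
\end{proof}

The next lemma says that solutions cannot decay quickly near an interior point of the spectrum.

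\begin{lemma}\label{band}
Let $\lambda$ be an interior point of $\sigma(A_0)$.
\begin{itemize}
\item[(i)] No nontrivial solution of $\tau_1u=\lambda u$ is square integrable near $+\infty$, and none is square integrable near $-\infty$.
\item[(ii)] If $\tau_1u=(\lambda+\ii\eta)u$ with $0<\eta\le\eta_0$, and if $N\ge N_0$, then
\[
|U_N|^2\le C\eta\int_{(N-1)\omega}^\infty|u|^2r_1\dd t .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By (F2), $|\xi|_*=\sup_{j\in\Z}|M(\lambda)^j\xi|$ is a norm on $\C^2$ for which $M(\lambda)$ is an isometry. Let $\tau_1u=(\lambda+\ii\eta)u$ with $0\le\eta\le\eta_0$. From \eqref{one} with $x=-\omega$ we get $|U_{n-1}-M(\lambda)^{-1}U_n|\le C(\beta_n+\eta)|U_n|$, and therefore
\[
|U_{n-1}|_*\le\e^{c(\beta_n+\eta)}|U_n|_* .
\]
As $(\beta_n)$ is summable, $|U_N|\le C\e^{c\eta j}|U_{N+j}|$ for all $j\ge0$. Now \eqref{lower} gives
\[
|U_N|^2\sum_{j=0}^\infty\e^{-2c\eta j}\le C\sum_{n\ge N}\|u\|_n^2\le 2C\int_{(N-1)\omega}^\infty|u|^2r_1\dd t .
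\]
The series on the left is at least $1/(2c\eta)$ if $\eta>0$, which proves (ii). It diverges if $\eta=0$, which proves (i) at $+\infty$. The endpoint $-\infty$ is symmetric.
\end{proof}

The first moment enters only through the last lemma. Note that $N$ does not depend on $\mu$ and that $\rho=\pm1$ is allowed.

\begin{lemma}\label{gap}
Let \eqref{mom} hold with $k=1$ and let $0<\theta<1$. Then every sufficiently large $N$ has the following property. Suppose that $\mu\in[\lambda-\eta_0,\lambda+\eta_0]$ and $D(\mu)=\rho+\rho^{-1}$ with $0<|\rho|\le1$. If $\tau_1u=\mu u$ and $u$ is square integrable near $+\infty$, then $U_n\to0$ as $n\to\infty$ and
\begin{equation}\label{geom}
|\rho^{-j}U_{N+j}-U_N|\le\theta\,|U_N|\qquad\text{for all }j\ge0 .
\end{equation}
The same holds at $-\infty$, with $U_{-n}$ in place of $U_n$.
\end{lemma}

\begin{proof}
With the constant $C$ from \eqref{three} put $\delta_n=C\sum_{m>n}\beta_m$ and $\kappa=\sum_{n\ge N}\delta_n$. Since $\sum_m|m|\beta_m<\infty$, we have $\e^{2\kappa}\le1+\theta$ for all large $N$, and then $\kappa<1/2$.

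By \eqref{lower}, $U_n\to0$. Put $s_n=\sup_{m\ge n}|U_m|$ and $Z_n=U_{n+1}-\rho U_n$. Inequality \eqref{three} reads $|Z_n-\rho^{-1}Z_{n-1}|\le C\beta_n|U_n|$, so
\[
|Z_{n-1}|\le|\rho|\bigl(|Z_n|+C\beta_n|U_n|\bigr).
\]
We iterate this, using $|\rho|\le1$ and $Z_n\to0$, and obtain
\begin{equation}\label{Z}
|U_{n+1}-\rho U_n|\le|\rho|\,\delta_ns_n .
\end{equation}
In particular, $|U_{m+1}|\le|U_m|+\delta_ms_n$ for $m\ge n\ge N$. Summation over $m$ gives $s_n\le|U_n|+\kappa s_n$, and hence $s_n\le2|U_n|$. For $X_j=\rho^{-j}U_{N+j}$ inequality \eqref{Z} now becomes $|X_{j+1}-X_j|\le2\delta_{N+j}|X_j|$. By induction,
\[
|X_j-X_0|\le\Bigl(\,\prod_{i=0}^{j-1}(1+2\delta_{N+i})-1\Bigr)|X_0|\le(\e^{2\kappa}-1)|X_0|\le\theta|X_0| .
\]
The proof at $-\infty$ is the same, because \eqref{three} is symmetric in $n\pm1$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t1}]
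By Lemma~\ref{band}\,(i) and Weyl's alternative, $\tau_1$ is in the limit point case at both endpoints. Thus $A_1$ is the maximal operator, and the compactly supported functions in $\dom A_1$ form a core.

\smallskip\noindent
\emph{Step 1: $\sigma(A_0)\subset\sess(A_1)$.}
Let $\lambda$ be an interior point of $\sigma(A_0)$ and let $u\ne0$ solve $\tau_1u=\lambda u$. Suppose that $(A_1-\lambda)f=\chi_{I_0}u$ for some $f\in\dom A_1$. By Lemma~\ref{band}\,(i), $f$ vanishes outside $I_0$, so $F(\pm\omega)=0$. Integration by parts gives
\[
\|u\|_0^2=((\tau_1-\lambda)f,u)_0=(f,(\tau_1-\lambda)u)_0=0,
\]
which is false. Hence $\lambda\in\sigma(A_1)$. So $\sigma(A_1)$ contains every band, and non-isolated points of the spectrum belong to $\sess(A_1)$.

\smallskip\noindent
\emph{Step 2: absolute continuity.}
Let $g\in L^2(\R;r_1)$ have compact support and let $\nu$ be its spectral measure for $A_1$. Let $\lambda$ be an interior point of $\sigma(A_0)$, and choose $N\ge N_0$ such that $g$ vanishes for $|t|\ge(N-1)\omega$. For $0<\eta\le\eta_0$ put $f=(A_1-\lambda-\ii\eta)^{-1}g$. Using \eqref{one} for $n=N,N-1,\dots,-N$, we see that $|f|\le C_g(1+|F_N|)$ on the support of $g$; here and below $C_g$ denotes constants independent of $\eta$. To the right of $(N-1)\omega$ the function $f$ solves the homogeneous equation, so Lemma~\ref{band}\,(ii) gives
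\[
C^{-1}|F_N|^2\le\eta\|f\|^2=\operatorname{Im}(f,g)\le C_g(1+|F_N|).
\]
Therefore $|F_N|$, and with it $\eta\|f\|^2$, stays bounded as $\eta\downarrow0$. So does
\[
\frac{\nu((\lambda-\eta,\lambda+\eta))}{2\eta}\le\int_\R\frac{\eta\dd\nu(t)}{(t-\lambda)^2+\eta^2}=\eta\|f\|^2 .
\]
The singular part of a finite Borel measure is concentrated on the set of those $\lambda$ at which the quotient on the left tends to infinity \cite[Theorem 7.15]{R}. Hence $\nu$ is absolutely continuous in the interior of $\sigma(A_0)$. The claim follows because these $g$ are dense.

\smallskip\noindent
\emph{Step 3: $\sess(A_1)\subset\sigma(A_0)$.}
Let $\lambda\in\R$ with $|D(\lambda)|=2+2d$, $d>0$. Choose $N$ such that $C\beta_n\le d$ in \eqref{three} for $|n|>N$. The functions $f\in\dom A_1$ with $F_n=0$ for $|n|\le N$ form a subspace $L$ of finite codimension in $\dom A_1$. For $f\in L$ and $g=(A_1-\lambda)f$, inequality \eqref{three} gives
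\[
(2+d)|F_n|\le|F_{n+1}|+|F_{n-1}|+C\|g\|_n,\qquad n\in\Z .
\]
The sequence $(F_n)$ is square summable by \eqref{lower}. Taking $\ell^2$-norms we get $\sum_n|F_n|^2\le C\|g\|^2$. Since $\|f\|_n\le C(|F_n|+\|g\|_n)$ by \eqref{one}, it follows that
\[
\|f\|\le C\|(A_1-\lambda)f\|,\qquad f\in L .
\]
If $C\varepsilon<1$, the spectral subspace of $A_1$ for $(\lambda-\varepsilon,\lambda+\varepsilon)$ thus meets $L$ only in $0$. It is therefore finite dimensional, and $\lambda\notin\sess(A_1)$.

\smallskip\noindent
\emph{Step 4: the lower bound.}
Each of $1/p_1$, $q_1$, $r_1$ is the sum of a periodic and an integrable function. Hence, for large $m\in\mathbb N$, the intervals $J=[i\omega/m,(i+1)\omega/m]$, $i\in\Z$, satisfy
\[
\int_J|q_1|\le C,\qquad \int_J|q_1|\int_J\frac1{p_1}\le\frac12,\qquad \inf_J\int_Jr_1>0 .
\]
The last property holds because each integral is positive, $\int_Jr_0$ takes at most $m$ values, all positive, and $\int_J|r_1-r_0|\to0$ as $|i|\to\infty$. Let $f\in\dom A_1$ have compact support. For $x,y\in J$, Cauchy--Schwarz gives
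\[
|f(x)|^2\le2|f(y)|^2+2\int_J\frac1{p_1}\int_Jp_1|f'|^2 .
\]
Average over $y$ with weight $r_1$, integrate over $x$ with weight $|q_1|$, and sum over $J$. This yields $\int_\R|q_1||f|^2\le C\|f\|^2+\int_\R p_1|f'|^2$. Thus $(A_1f,f)\ge-C\|f\|^2$ on a core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Suppose that some gap contains infinitely many eigenvalues. They form a bounded set by (F1) and Theorem~\ref{t1}, so there is a sequence of distinct ones converging to some $\lambda\in\R$. We use the notation of Section~\ref{s2} for this $\lambda$. Choose real eigenfunctions whose Cauchy data at $0$ have norm one. Along a subsequence these data converge. The eigenfunctions and their quasi-derivatives then converge locally uniformly to $Y=(y,p_1y')^\top$, where $y$ is a nontrivial real solution of $\tau_1y=\lambda y$.

Fix $N$ so large that Lemma~\ref{gap} applies at both endpoints with $\theta=1/6$, and that $C\beta_n\le1/4$ in \eqref{gram} for $|n|\ge N$. Let $u$ and $v$ be two different members of the subsequence, with eigenvalues $\mu$ and $\tilde\mu$. If they are taken far enough out, then
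\begin{itemize}
\item[(a)] $(u,v)_n>0$ for $|n|<N$, since these numbers are close to $\|y\|_n^2$;
\item[(b)] $U_{\pm N}$ and $V_{\pm N}$ lie within distance $\frac16|Y_{\pm N}|$ of $Y_{\pm N}$;
\item[(c)] $\mu$ and $\tilde\mu$ lie within distance $\eta_0$ of $\lambda$, and $C(|\mu-\lambda|+|\tilde\mu-\lambda|)<1/4$ in \eqref{gram}.
\end{itemize}
Throughout the gap either $D>2$ or $D<-2$. Hence $D(\mu)=\rho+\rho^{-1}$ and $D(\tilde\mu)=\tilde\rho+\tilde\rho^{-1}$ with $\rho,\tilde\rho\in(-1,1)$ and $\rho\tilde\rho>0$.

Let $n=N+j$ with $j\ge0$. By \eqref{geom} and (b), the real vectors $\rho^{-j}U_n$ and $\tilde\rho^{-j}V_n$ lie within distance $\frac12|Y_N|$ of $Y_N$. Each of them therefore makes an angle of at most $\pi/6$ with $Y_N$, and the angle between them is at most $\pi/3$. As $\rho\tilde\rho>0$, we conclude that
\[
\langle U_n,V_n\rangle\ge\tfrac12|U_n||V_n| .
\]
By (c) and the choice of $N$, the error in \eqref{gram} is less than $\frac12|U_n||V_n|$. So $(u,v)_n>0$ for $n\ge N$, and in the same way for $n\le-N$. Together with (a) this gives
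\[
2(u,v)=\sum_{n\in\Z}(u,v)_n>0 .
\]
But eigenfunctions for different eigenvalues are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\lambda$ be a band edge and let $A_1u=\lambda u$. Since $D(\lambda)=\pm2$, Lemma~\ref{gap} applies with $\mu=\lambda$, $\rho=\pm1$, and $\theta=1/2$. Letting $j\to\infty$ in \eqref{geom} gives $|U_N|\le\frac12|U_N|$, and so $u=0$. The edges form a countable set which contains no eigenvalue, so their spectral projection is zero. The rest of $\sess(A_1)$ is covered by Theorem~\ref{t1}.
\end{proof}

\begin{remark}\label{sharp}
Theorems~\ref{t2} and~\ref{t3} fail for every exponent $0\le k<1$. Take $p_j=r_j=1$ and $q_0=0$. For $q_1(x)=-(1+x^2)^{-1}$ there are infinitely many negative eigenvalues by Kneser's criterion. For $q_1(x)=(2x^2-1)(1+x^2)^{-2}$ the band edge $0$ is an eigenvalue, with eigenfunction $(1+x^2)^{-1/2}$. Both potentials satisfy \eqref{mom} for all such $k$.
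\end{remark}

\begin{remark}
The half-line versions in \cite{BSTT} follow as well. Let $\tau_1$ be given on $(a,\infty)$ and regular at $a$, assume \eqref{mom} on that interval, and let $H_1$ be any self-adjoint realization. Extend the coefficients to the left by those of $\tau_0$, and let $H_-$ be a self-adjoint realization on $(-\infty,a)$. The resolvents of $A_1$ and $H_-\oplus H_1$ differ by an operator of rank at most two. Hence $H_1$ inherits the lower bound, the inclusion $\sess(H_1)\subset\sigma(A_0)$, and Theorem~\ref{t2}. Step~2 and the proof of Theorem~\ref{t3} use only the endpoint $+\infty$ and apply to $H_1$ directly. So does Step~1, if $u$ is chosen to satisfy the boundary condition at $a$ and $I_0$ is replaced by $[a,a+\omega]$.
\end{remark}

\end{document}
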